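\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sieg}{\mathcal{S}}
\newcommand{\Frac}{\mathbb{K}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[A short proof of Lagrange's theorem]{A short proof of Lagrange's theorem on the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Vandehey showed that a point of the Heisenberg group has an eventually periodic continued fraction expansion exactly when it satisfies a quadratic relation coming from a matrix of infinite order in $U(2,1;\Z[\ii])$. We give a short, self-contained proof, based on the Euclidean algorithm and linear algebra.
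\end{abstract}

\maketitle

\section{Introduction}

By the theorems of Euler and Lagrange, the real numbers with eventually periodic continued fractions are the quadratic irrationals. Few higher-dimensional continued fractions admit such a description. One that does is the continued fraction on the Heisenberg group, introduced by Lukyanenko and Vandehey \cite{LV}, whose periodic expansions were characterized by Vandehey \cite{V}. The purpose of this paper is to give a simpler proof of that characterization.

The Heisenberg group, in the Siegel model, is the set
\[
\Sieg=\{(u,v)\in\C^2: |u|^2=2\Re v\}
\]
with product $(u_1,v_1)*(u_2,v_2)=(u_1+u_2,\,v_1+\overline{u_1}u_2+v_2)$ and identity $0=(0,0)$. Its integer points form the subgroup $\Sieg(\Z)=\Sieg\cap\Z[\ii]^2$, and the role of the reciprocal is played by the Kor\'anyi inversion $\iota(u,v)=(-u/v,1/v)$. A sequence $\{\gamma_i\}_{i=0}^\infty$ of digits in $\Sieg(\Z)$ is a \emph{continued fraction expansion} of $h\in\Sieg$ if its convergents
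\[
\Frac\{\gamma_i\}_{i=0}^n=\gamma_0*\iota\bigl(\gamma_1*\iota(\cdots *\iota\gamma_n)\bigr)
\]
tend to $h$ in $\C^2$. For $h=(u,v)$, write $\vec h=(1,u,v)^T$. With $\dagger$ for the conjugate transpose, put
\[
J=\begin{pmatrix}0&0&-1\\0&1&0\\-1&0&0\end{pmatrix},\qquad
\Gamma=U(2,1;\Z[\ii])=\{M\in\operatorname{GL}_3(\Z[\ii]):M^\dagger JM=J\}.
\]

\begin{thm}[Vandehey]\label{thm:main}
For $h\in\Sieg$, the following conditions are equivalent.
\begin{enumerate}
\item The point $h$ has an eventually periodic continued fraction expansion.
\item Some $M\in\Gamma$ of infinite order satisfies
\begin{equation}\label{eq:relation}
\vec h^\dagger JM\vec h=0.
\end{equation}
\end{enumerate}
\end{thm}

The hard direction is $(2)\Rightarrow(1)$. In \cite{V}, the matrix $M^4$ is factored into translations and inversions and brought to a normal form in four cases. Convergence is then proved in two further cases, using product formulas, the growth of the entries of powers of $M$, and a count of vanishing denominators. Fourteen lemmas prepare that proof.

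A second approach is due to Lukyanenko and Vandehey \cite{LVgeom}. For a wide class of algorithms, they show that the expansion produced by the algorithm is finite exactly at parabolic fixed points and eventually periodic exactly at loxodromic ones. They work in the associated hyperbolic space, using the classification of its isometries, a compactness lemma for geodesics, and invariant horoballs from the theory of geometrically finite groups. To reach Theorem \ref{thm:main} this way, one also needs the convergence of the algorithm, generators for $\Gamma$, and infinite expansions for the parabolic points.

We keep the plan of \cite{V}, which is to read the digits off a factorization of a matrix, but we replace the whole convergence analysis by one observation (Lemma \ref{lem:attract}). After inverting $M$ if necessary, the images under $M^n$ of an integer null vector have bounded Hermitian product with $\vec h$. Unless they are multiples of $\vec h$, they are also distinct, so they leave every bounded set. Their directions must therefore tend to $h$. This treats all convergents at once and makes no distinction between parabolic and loxodromic matrices. In addition, the identity \eqref{eq:cube} lets us factor $M$ itself, and no normal form is needed.

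The remaining ingredients are known, and we include their short proofs. Lemma \ref{lem:null} and the choice of $M$ in $(1)\Rightarrow(2)$ come from \cite{V}. Lemmas \ref{lem:stab} and \ref{lem:word} follow the Euclidean algorithm of Falbel, Francsics, Lax and Parker \cite{FFLP}, which is also used in \cite{LV,V}. The identity \eqref{eq:cube} comes from the relation of order three in the classical modular group; compare the hidden symmetries of \cite{LVerg}. Lemma \ref{lem:attract} is an arithmetic form of the familiar attracting behavior of M\"obius maps, whose use for continued fractions is surveyed by Beardon \cite{Beardon}.

Two comments on scope are in order. First, as in \cite{V}, the theorem concerns the existence of a periodic expansion. Ours is purely periodic and has no zero digit, but it need not come from an algorithm, and we do not reprove the algorithmic result of \cite{LVgeom}. Second, again as in \cite{V}, we evaluate convergents with matrices, so finitely many of them may be infinite. Section \ref{sec:infinity}, which is not used in the proof, shows that the theorem remains true if division by zero is forbidden altogether.

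\section{Background}

\subsection{More on the Heisenberg group}

Give $\C^3$, with standard basis $e_1,e_2,e_3$, the Hermitian form
\[
\langle z,w\rangle=z^\dagger Jw=-\overline{z_1}w_3+\overline{z_2}w_2-\overline{z_3}w_1 .
\]
Call $z$ \emph{null} if $z\ne0$ and $\langle z,z\rangle=0$. A null vector with $z_1\neq0$ is a multiple of $\vec h$ for a unique $h\in\Sieg$, and one with $z_1=0$ is a multiple of $e_3$. So the points $[z]\in\C\mathbb{P}^2$ with $z$ null make up $\Sieg\cup\{\infty\}$, where $\infty=[e_3]$ and $0=[e_1]$. Since $\C^2$ is an open chart of $\C\mathbb{P}^2$, a sequence of such points tends to $h\in\Sieg$ projectively if and only if it eventually lies in $\Sieg$ and tends to $h$ in $\C^2$.

\subsection{More on $U(2,1;\Z[\ii])$}

Matrices that preserve the form act on $\Sieg\cup\{\infty\}$ by homeomorphisms. The involution $J$ acts as $\iota$ and exchanges $0$ with $\infty$. For $h=(u,v)\in\Sieg$, the matrix
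\[
T_h=\begin{pmatrix}1&0&0\\u&1&0\\v&\overline u&1\end{pmatrix}
\]
preserves the form, fixes $e_3$, and acts on $\Sieg$ as left multiplication by $h$. Moreover $T_hT_{h'}=T_{h*h'}$.

For $\gamma\in\Sieg(\Z)$ put $A_\gamma=T_\gamma J\in\Gamma$, so that $A_\gamma\infty=\gamma$. Given a sequence of digits, we write
\[
P_n=A_{\gamma_0}\cdots A_{\gamma_{n-1}},\qquad x_n=P_n\infty,
\]
with $P_0=I$. Then $x_{n+1}$ is the convergent $\Frac\{\gamma_i\}_{i=0}^n$.

We need one explicit computation. For the digit $\tau=(0,\ii)$,
\begin{equation}\label{eq:cube}
A_\tau^3=\begin{pmatrix}0&0&-1\\0&1&0\\-1&0&-\ii\end{pmatrix}^3=\diag(-\ii,1,-\ii).
\end{equation}
By a \emph{unit} we mean one of $\pm1,\pm\ii$.

\section{Lemmas}

\subsection{More on the relation \eqref{eq:relation}}

The first lemma, applied to $z=M\vec h$, shows that \eqref{eq:relation} is equivalent to $Mh=h$. The second supplies all the convergence we need.

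\begin{lemma}\label{lem:null}
If $h\in\Sieg$ and $z$ is null, then $\langle\vec h,z\rangle=0$ if and only if $[z]=h$.
\end{lemma}

\begin{proof}
After applying $T_h^{-1}$, we may assume $\vec h=e_1$. Then $\langle \vec h,z\rangle=-z_3$, and a null vector with $z_3=0$ also has $z_2=0$.
\end{proof}

\begin{lemma}\label{lem:attract}
Let $M\in\Gamma$ have infinite order, and suppose $M\vec h=\lambda\vec h$ with $h\in\Sieg$ and $|\lambda|\ge1$. Then $[M^nz]\to h$ as $n\to\infty$, for every null vector $z\in\Z[\ii]^3$.
\end{lemma}

\begin{proof}
This is clear if $[z]=h$, so by Lemma \ref{lem:null} we may assume $\langle\vec h,z\rangle\ne0$. Since $M$ preserves the form,
\begin{equation}\label{eq:pairing}
\langle\vec h,M^nz\rangle=\langle M^{-n}\vec h,z\rangle=\overline{\lambda}^{\,-n}\langle\vec h,z\rangle .
\end{equation}

We claim that the vectors $M^nz$ are distinct. Otherwise $M^mz=z$ for some $m\ge1$, and \eqref{eq:pairing} gives $\lambda^m=1$. Thus $M^m$ is the identity on the plane $V$ spanned by $\vec h$ and $z$. These two vectors have Gram determinant $-|\langle\vec h,z\rangle|^2\neq0$, so $\C^3=V\oplus V^\perp$. On the invariant line $V^\perp$, the matrix $M^m$ acts by its determinant, which is a unit. Hence $M^{4m}=I$, a contradiction.

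As the $M^nz$ are distinct lattice vectors, their Euclidean lengths $|M^nz|$ tend to infinity, while \eqref{eq:pairing} stays bounded. Every limit point of $M^nz/|M^nz|$ is therefore a null vector orthogonal to $\vec h$, and so represents $h$ by Lemma \ref{lem:null}. Since the unit sphere is compact, $[M^nz]\to h$.
\end{proof}

\subsection{More on factoring matrices in $U(2,1;\Z[\ii])$}

We now turn a matrix into a string of digits, starting with the matrices at which the Euclidean algorithm stops.

\begin{lemma}\label{lem:stab}
If $M\in\Gamma$ fixes $\infty$, then $M=T_\gamma\diag(a,b,a)$, where $\gamma=M0$ lies in $\Sieg(\Z)$ and $a,b$ are units.
\end{lemma}

\begin{proof}
Write $Me_3=ae_3$, and let $c$ be the first entry of $Me_1$. From $\langle Me_1,Me_3\rangle=-1$ we get $\overline ca=1$, so $c=a$ is a unit. Hence $Me_1=a\vec\gamma$ with $\gamma\in\Sieg(\Z)$. The matrix $T_\gamma^{-1}M\in\Gamma$ multiplies $e_1$ and $e_3$ by $a$. It therefore preserves their orthogonal complement $\C e_2$, on which it acts by a unit $b$.
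\end{proof}

\begin{lemma}\label{lem:word}
Every $M\in\Gamma$ is a unit multiple of a product $A_{\gamma_0}\cdots A_{\gamma_{k-1}}$ with $k\ge1$ and all $\gamma_i\in\Sieg(\Z)\setminus\{0\}$.
\end{lemma}

\begin{proof}
By \eqref{eq:cube} we have $A_\tau^{11}=A_\tau^{-1}=JT_\tau^{-1}$, so $A_0=J=A_{\tau^2}A_\tau^{11}A_{\tau^{-1}}$. It thus suffices to find a product in which zero digits are allowed. We induct on the integer $|q|^2$, where $q$ is the first entry of $Me_3$.

If $q=0$, then $M$ fixes $\infty$, and Lemma \ref{lem:stab} gives $M=bA_\gamma A_0\diag(a/b,1,a/b)$. The last factor is a power of $A_\tau$ by \eqref{eq:cube}.

If $q\ne0$, then $M\infty$ is a point $(u,v)\in\Sieg$. The square lattice $(1+\ii)\Z[\ii]$ has side $\sqrt2$, so it contains a point $r$ with $|u-r|\le1$. For each $t\in\Z$ the point $\gamma=(r,|r|^2/2+\ii t)$ lies in $\Sieg(\Z)$. Put $(u',v')=\gamma^{-1}*(u,v)$. Then $\Re v'=|u-r|^2/2\in[0,1/2]$, and we can choose $t$ so that $|\Im v'|\le1/2$. Now $|v'|<1$, and the vector
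\[
A_\gamma^{-1}Me_3=qJ(1,u',v')^T
\]
has first entry $-qv'$. So the induction hypothesis applies to $A_\gamma^{-1}M$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

$(1)\Rightarrow(2)$: Suppose that $x_n\to h$ and that $\gamma_{n+k}=\gamma_n$ for all $n\ge j$, where $k\ge1$. Put $M=P_{j+k}P_j^{-1}$. For $n\ge j$ we have $MP_n=P_{n+k}$, and hence $Mx_n=x_{n+k}$. In the limit $Mh=h$, which gives \eqref{eq:relation}.

If $M^m=I$ for some $m\geq1$, then the convergent sequence $\{x_n\}_{n\ge j}$ is periodic, hence constant. This is impossible, because $x_{n+1}=P_n\gamma_n\ne P_n\infty=x_n$. So $M$ has infinite order.

\medskip

$(2)\Rightarrow(1)$: By Lemma \ref{lem:null}, $M\vec h=\lambda\vec h$ for some $\lambda\neq0$. Replacing $M$ by $M^{-1}$ if necessary, we may assume $|\lambda|\ge1$. Take the digits $\gamma_0,\dots,\gamma_{k-1}$ that Lemma \ref{lem:word} provides for $M$, and repeat them periodically. Scalars act trivially on points, so
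\[
x_{nk+j}=[M^nP_je_3]\qquad(n\ge0,\ 0\le j<k).
\]
Each $P_je_3$ is a null vector in $\Z[\ii]^3$. By Lemma \ref{lem:attract}, all $k$ of these subsequences tend to $h$. Hence $x_n\to h$. \qed

\section{More on the point at infinity}\label{sec:infinity}

One may prefer to admit only those expansions that can be evaluated without ever applying $\iota$ to $0$. Theorem \ref{thm:main} holds under this stricter definition too. To see this, we regard the convergents as a path, as is done for real continued fractions in \cite{BHS}, and erase its loops.

\begin{prop}
If $h\in\Sieg$ has an eventually periodic expansion $\{\gamma_i\}$, then it has an eventually periodic expansion $\{\beta_i\}$ with $\Frac\{\beta_i\}_{i=r}^s\neq\infty$ for all $0\le r\le s$.
\end{prop}

\begin{proof}
We first arrange that no point occurs infinitely often among the $x_n$. Since $x_n\to h$, this is automatic unless $x_m=h$ for some $m$. In that case, replace the digits from $\gamma_m$ onward by $0,\tau,\tau^2,\tau^2,\tau^2,\dots$. On points $(0,\ii t)$, the product adds the values of $t$ and $\iota$ acts as $t\mapsto-1/t$. The real continued fraction $0-1/(1-1/(2-1/(2-\cdots)))$ has convergents $0,-1,-2,\dots$. So the new convergents are $P_m(0,-\ii\ell)$ for $\ell=0,1,2,\dots$, which are distinct and tend to $P_m\infty=h$.

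We now construct digits $\beta_j$, indices $0=n_0<n_1<\cdots$, and matrices $D_j$ of the form $\diag(a,b,a)$ with $a,b$ units, such that
\[
P_{n_j}=Q_jD_j,\qquad\text{where } Q_j=A_{\beta_0}\cdots A_{\beta_{j-1}}.
\]
Start with $D_0=I$. Given $n=n_j$, let $m\ge n$ be the last index with $x_m=x_n$. Equivalently, it is the last for which $A_{\gamma_n}\cdots A_{\gamma_{m-1}}$ fixes $\infty$. Use Lemma \ref{lem:stab} to write
\[
D_jA_{\gamma_n}\cdots A_{\gamma_{m-1}}T_{\gamma_m}=T_{\beta_j}D_{j+1},
\]
and put $n_{j+1}=m+1$. Multiply on the left by $Q_j$ and on the right by $J$, which commutes with $D_{j+1}$. This gives $P_{n_{j+1}}=Q_{j+1}D_{j+1}$, as required.

The pair consisting of $D_j$ and the tail $(\gamma_{n_j},\gamma_{n_j+1},\dots)$ determines both $\beta_j$ and the next such pair. There are only finitely many pairs, so $\{\beta_j\}$ is eventually periodic. The points $Q_j\infty=x_{n_j}$ tend to $h$, and they are distinct by the choice of $m$. In particular, $\Frac\{\beta_i\}_{i=r}^s=Q_r^{-1}Q_{s+1}\infty\ne\infty$.
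\end{proof}

\begin{thebibliography}{9}

\bibitem{Beardon}
A. F. Beardon, \emph{Continued fractions, discrete groups and complex dynamics}, Comput. Methods Funct. Theory \textbf{1} (2001), 535--594.

\bibitem{BHS}
A. F. Beardon, M. Hockman and I. Short, \emph{Geodesic continued fractions}, Michigan Math. J. \textbf{61} (2012), 133--150.

\bibitem{FFLP}
E. Falbel, G. Francsics, P. D. Lax and J. R. Parker, \emph{Generators of a Picard modular group in two complex dimensions}, Proc. Amer. Math. Soc. \textbf{139} (2011), 2439--2447.

\bibitem{LV}
A. Lukyanenko and J. Vandehey, \emph{Continued fractions on the Heisenberg group}, Acta Arith. \textbf{167} (2015), 19--42.

\bibitem{LVerg}
A. Lukyanenko and J. Vandehey, \emph{Ergodicity of Iwasawa continued fractions via markable hyperbolic geodesics}, Ergodic Theory Dynam. Systems \textbf{43} (2023), 1666--1711.

\bibitem{LVgeom}
A. Lukyanenko and J. Vandehey, \emph{A geometric proof of Lagrange's theorem for continued fractions}, arXiv:2603.12425 (2026), doi:10.7290/UTMJ260201.

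\bibitem{V}
J. Vandehey, \emph{Lagrange's Theorem for continued fractions on the Heisenberg group}, arXiv:1409.0509 (2014).

\end{thebibliography}

\end{document}
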